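\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{A Local Proof of the $1.641m$ Lower Bound\\ for Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Bosagh Zadeh proved that computing a minimum spanning tree can require more than $1.641m$ weight comparisons on a graph with $m$ edges, even on 3-vertex-connected, 5-regular graphs of arbitrarily large girth. We give a shorter proof of this theorem, with the same coefficient and the same class of graphs. The hard inputs are described by a rule for labelling the five half-edges at a vertex, and they are counted by a single expectation in a random lift. The coefficient comes from one explicit sum, which we bound by ten terms and a geometric series.
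\end{abstract}

\section{Introduction}
Join two vertices by several internally disjoint paths, with $m$ edges in all. The minimum spanning tree (MST) drops the heaviest edge from every path but one, and finding it takes $m-1$ comparisons. Thus the edges that stay in the tree cost as much as those that leave it. Bosagh Zadeh~\cite{bz} showed that one sparse graph can contain exponentially many nested systems of such paths, and that an algorithm pays a further price for telling the systems apart. His proof counts them through forty successive levels of cuts. Can they be counted all at once?

\paragraph{Model.}
A graph $G$ with $n$ vertices and $m$ edges is given in advance. Its edge weights are distinct and can be examined only by comparing two of them. We write $D(G)$ for the least depth of a comparison tree that outputs the edge set of the MST, or of the minimum spanning forest (MSF) when $G$ is disconnected. The comparison tree may depend on $G$ in any way.

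\paragraph{Results.}
Theorem~\ref{thm:main} is the main theorem of~\cite{bz}: the bound $D(G)>1.641m$ holds on 3-vertex-connected, 5-regular graphs of unbounded girth. We prove it in the slightly stronger form $D(G)>4.103n$, which is also obtained there. Corollary~\ref{cor:all} extends the bound $1.641m$ to all large edge counts. The upper bound $5.824m$ of~\cite{bz} is a separate result and is not treated here.

\paragraph{From a hierarchy to a local rule.}
The proof in~\cite{bz} bisects a graph, strips the pendant trees from each half, suppresses vertices of degree two, and repeats. At every level it enumerates forests and subdivisions, follows the degree profile, and removes short cycles by switchings. The resulting recursion is evaluated by a program in interval arithmetic.

We instead write on each half-edge a binary word, which serves as its address in the hierarchy, and constrain only the five words that meet at a vertex. The parts of the hierarchy need not be connected or of equal size. Large girth leaves them with few components, and that is enough for the output tree to determine the labels up to a small amount of extra information. Since the rule is local, its solutions can be counted in a random lift of a fixed graph, where large girth is inherited for free. The count is governed by one polynomial of degree five.

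\paragraph{Prior bounds and methods.}
Earlier lower bounds include $m/2$, noted by Pettie and Ramachandran~\cite{pr}, and $m-n+1$ for verification on complete graphs, due to Spira and Pan~\cite{sp}. See~\cite{bz} for the history, including the linear upper bound of Khanna, Putterman and Song.

Our hard inputs are a relaxed form of those in~\cite{bz}. From that paper we take the ordered weight bands of a cut hierarchy, the sacrifice of the pendant edges, the plan of recovering the hierarchy from the output, and the use of an auxiliary cubic graph for connectivity. Adding up leaf counts over families of inputs goes back to Fussenegger and Gabow~\cite{fg}. The expected number of labellings of a random lift is the standard Bethe entropy calculation; see Vontobel~\cite{vontobel}. The new ingredients are the local rule, its leaf bound, and the reduction of the coefficient to the sum~\eqref{eq:sum}.

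\section{A lower bound from local labellings}

\begin{theorem}[Bosagh Zadeh~\cite{bz}]\label{thm:main}
For every $g$, some simple, 3-vertex-connected, 5-regular graph $G$ of girth at least $g$, with $n$ vertices and $m=5n/2$ edges, satisfies
\[
                 D(G)>4.103n>1.641m .
\]
\end{theorem}

Logarithms and the entropy $H$ are taken in base two. We show that $W$ labellings with $L$ pendant edges each force about $m-L+\log W$ comparisons. We then find a graph with $\log W-L>1.603n$ and make it 3-connected by a small addition.

Besides Menger's theorem and Stirling's formula, we use one classical fact. For fixed $d\ge3$ and $g$, a uniformly random simple $d$-regular graph is $d$-connected with probability tending to one, and has girth at least $g$ with probability tending to a positive limit (Bollob\'as; Wormald; see~\cite[Section~2]{wormald}). In particular, 3-connected cubic and 5-regular graphs of girth at least $g$ exist on every sufficiently large even number of vertices.

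\subsection{Labellings and their ears}

Fix $k\ge1$. A \emph{word} is a nonempty binary string. There is a \emph{plain} label $\sigma$ for each word of length at most $k+1$. There are also an \emph{up} label $\sigma^\uparrow$ and a \emph{down} label $\sigma^\downarrow$ for each word of length at most $k$. The \emph{mate} $\bar\lambda$ of a label $\lambda$ is obtained by flipping the last bit if $\lambda$ is plain, and by reversing the arrow otherwise.

Regard each edge as two \emph{stubs}. A \emph{labelling} of a 5-regular graph gives mated labels to the two stubs of every edge, in such a way that each vertex has one of the following forms for some word $\sigma$ of length at most $k$.
\begin{enumerate}
\item An \emph{ear vertex} has two stubs labelled $\sigma0$ and $\sigma1$. Its other three stubs are \emph{slots}.
\item A \emph{pendant vertex} has one stub labelled $\sigma^\uparrow$. Its other four stubs are slots. At least one of them is labelled $\sigma^\downarrow$, or at least two are labelled $\sigma$.
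\end{enumerate}
In both cases each slot must be labelled $\rho$ or $\rho^\downarrow$ for some prefix $\rho$ of $\sigma$, possibly $\sigma$ itself. We call $\sigma$ the \emph{word of the vertex}. A \emph{pattern} is an ordered 5-tuple of labels that is allowed at a vertex.

The last condition on pendant vertices gives the following \emph{completion rule}: the label of a stub that is not a slot is determined by the other four labels at its vertex. Indeed, let $\rho$ be the longest word among those four. If it occurs just once, and as a plain label, the missing label is $\bar\rho$. Otherwise it is $\rho^\uparrow$.

An edge with arrows is \emph{pendant}, and there is one such edge per pendant vertex. The other edges are \emph{plain}, and their \emph{level} is the length of their labels. Joining the stubs $\sigma0$ and $\sigma1$ at every ear vertex partitions the plain edges into trails, called \emph{ears}. A walk along an ear arrives at every vertex on the same label. An ear is therefore either a cycle, called \emph{closed}, or a path ending in two slots with mated labels, called \emph{open}. One may think of an open ear with labels $\sigma0,\sigma1$ as joining the two halves of the part with address $\sigma$.

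A labelling is \emph{$C$-short} if the squared lengths of its open ears sum to at most $Cn$.

\subsection{A leaf bound for labellings}

\begin{lemma}\label{lem:leaves}
Fix $k$, $C$ and $\varepsilon>0$, and let $g$ be sufficiently large. If a 5-regular graph $G$ of girth at least $g$ has $W\ge1$ labellings that are $C$-short and have $L$ pendant edges each, then
\[
                 D(G)\ge m-L+\log W-\varepsilon n .
\]
\end{lemma}
\begin{proof}
The \emph{bands} of a labelling are, from lightest to heaviest, the pendant edges and the plain edges of levels $k+1,k,\ldots,1$. Its \emph{inputs} are all orders of the edges that respect the bands. Take such an input and let $T$ be its MSF. The \emph{top} of an ear, or of a cycle of pendant edges, is its heaviest edge. Let $F$ consist of the edges that are not tops.

\medskip\noindent\emph{The forest $F$.}
We first claim that
\begin{equation}\label{eq:whole}
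\text{a cycle whose heaviest edge is plain contains the whole ear of that edge.}
\end{equation}
Let the ear pass through an ear vertex $v$ with word $\sigma$, so that its level is $|\sigma|+1$. Starting at $v$ and repeatedly leaving through down slots, we trace out a tree of pendant edges, because $v$ has no up stub and no vertex has two. All words in this tree are prefixes of $\sigma$. Hence every further edge meeting the tree, except the two ear edges at $v$, is plain of level at most $|\sigma|$ and is too heavy for the cycle. So if the cycle enters $v$ along the ear, it also leaves along the ear. This proves~\eqref{eq:whole}. An edge outside $T$ is the heaviest on its fundamental cycle and is therefore a top. Thus $F\subseteq T$.

Give each vertex an \emph{exit} stub. A pendant vertex exits by its up stub. An interior vertex of an open ear exits along the ear, away from the top. A vertex with word $\sigma$ on a closed ear exits by $\sigma0$. The tops of open ears contain no exit, and every other edge contains exactly one. Following an exit preserves or extends the word of the current vertex, and strictly extends it on reaching the end of an open ear. The directed cycles of exits are therefore the closed ears and the cycles of pendant edges. They are disjoint, so there are at most $n/g$ of them. Deleting their tops shows that $F$ is a spanning forest with at most $n/g$ trees, each directed toward a \emph{root}. In particular,
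\[
                         |T\setminus F|\le n/g .
\]

Define the \emph{color} of a vertex to be the word of its root. Suppose that the top of an open ear has label $\rho$ at its end $u$. Walking along the ear in the direction of $u$, we arrive at a slot labelled $\rho$, so $\rho$ is a prefix of the color of $u$. Consequently,
\begin{equation}\label{eq:colors}
\begin{gathered}
\text{the labels on the top of an open ear are the shortest prefixes}\\
\text{on which the colors of its two ends differ.}
\end{gathered}
\end{equation}

\medskip\noindent\emph{Recovering the labelling.}
Suppose that, in addition to $T$, we are told $T\setminus F$, the roots, and the exit of each root together with its label. We then know $F$, all exits and all colors. An edge outside $F$ either contains the exit of a root or is covered by~\eqref{eq:colors}, so its labels are known. The completion rule now supplies the labels on $F$, from the leaves toward the roots. There are fewer than $2^{k+3}$ labels. Hence a given $T$ is an output for at most
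\[
 M=\Biggl(\,\sum_{j\le n/g}\binom nj\Biggr)^{2}\bigl(5\cdot2^{k+3}\bigr)^{n/g}
\]
labellings.

\medskip\noindent\emph{Counting branches.}
Run an optimal comparison tree on our input. Call two edges \emph{linked} if they are connected by a sequence of comparisons made within one band. If $e$ is a tree edge on the fundamental cycle of $f\notin T$, the comparisons must give an increasing chain from $e$ to $f$. Otherwise some order with $f<e$ would reach the same leaf, and $T$ would be wrong for it. When $e$ and $f$ share a band, the chain stays in that band and links them.

Consider an ear whose top $f$ is not in $T$. By~\eqref{eq:whole}, all its edges are linked to $f$. If the ear is open, let $\rho$ be one of its labels and let $U$ be the set of vertices whose color begins with $\rho$. The edge $f$ leaves $U$, so its fundamental cycle contains a second edge $f'$ leaving $U$. The ends of $f'$ have different colors, so $f'\in T\setminus F$ is the top of an open ear. Its level is at most $|\rho|$ by~\eqref{eq:colors}, and at least $|\rho|$ because it is lighter than $f$. Thus $f$ is linked to $f'$.

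Every plain edge is therefore linked to the top of a closed ear or to an edge of $T\setminus F$, unless it lies on one of the at most $n/g$ open ears whose top is in $T$. By Cauchy--Schwarz, those ears have at most $n\sqrt{C/g}$ edges. So the $m-L$ plain edges end in at most
\[
                         J=2n/g+n\sqrt{C/g}
\]
classes of linked edges, and at least $m-L-J$ comparisons along the way merged two classes. At such a comparison both outcomes occur among the inputs of the labelling, since either class can still be placed entirely before the other in their band. This holds along the path of every input, so the inputs of one labelling reach at least $2^{m-L-J}$ leaves.

Each leaf serves at most $M$ labellings, whence $2^{D(G)}\ge W2^{m-L-J}/M$. Finally, $(J+\log M)/n$ tends to zero as $g\to\infty$, uniformly in $n$.
\end{proof}

\subsection{Counting labellings in a random lift}

An \emph{$N$-lift} of a simple graph $B$ replaces each vertex by $N$ copies, and each edge by a perfect matching between the copies of its ends. A cycle of the lift projects to a closed nonbacktracking walk in $B$, so lifting does not decrease the girth.

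Call a probability distribution $\mu$ on patterns \emph{balanced} if it is invariant under permutations of the five positions and the distribution $\nu$ of the label in one position satisfies $\nu(\lambda)=\nu(\bar\lambda)$. Let $q$ be the probability of a pendant pattern, and put
\[
                  r(\mu)=H(\mu)-\tfrac52H(\nu)-q .
\]

\begin{lemma}\label{lem:lift}
Let $\mu$ be balanced, with positive rational probabilities. There is a constant $C=C(\mu)$ with the following property. For every simple 5-regular graph $B$ and every common denominator $N$ of the probabilities, some $N$-lift of $B$, with $n=N|V(B)|$ vertices, has at least
\[
                  2^{(r(\mu)+q)n-O(\log N)}
\]
labellings that are $C$-short and have $qn$ pendant edges. The implied constant depends on $B$ and $\mu$.
\end{lemma}
\begin{proof}
Order the stubs at each vertex of $B$, and assign patterns to its $N$ copies with frequencies exactly $\mu$. There are $2^{nH(\mu)-O(\log N)}$ such assignments in all. Choose the matchings uniformly and independently. For a fixed assignment, the matching over one edge of $B$ joins only mated labels with probability
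\[
             \frac{\prod_\lambda (N\nu(\lambda))!}{N!}\ge 2^{-NH(\nu)} .
\]
Thus the assignment is a labelling with probability at least $2^{-5nH(\nu)/2}$.

Condition on this event. The matchings between mated labels are then uniform and independent. Over any stub of $B$, at least a fraction $\gamma=\gamma(\mu)>0$ of the stubs with a given plain label of length at most $k$ are slots. Reveal an open ear one edge at a time, starting from a plain slot. We always arrive on the same label, and no slot with that label has yet been used. Each step therefore ends the ear with probability at least $\gamma$, and the expected squared length is at most $2/\gamma^2$. There are at most $4n$ slots. By Markov's inequality, the labelling is $C$-short for $C=16/\gamma^2$ with probability at least one half. Summing over assignments gives the stated bound in expectation, and hence for some lift.
\end{proof}

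\subsection{Evaluating the coefficient}

\begin{lemma}\label{lem:rate}
For some $k$ there is a balanced distribution $\mu$ with positive rational probabilities and $r(\mu)>1.603$.
\end{lemma}
\begin{proof}
Balance is a system of linear equations with rational coefficients, and $r$ is continuous. It therefore suffices to find positive real probabilities.

\medskip\noindent\emph{The vertex polynomial.}
Give a label $\lambda$ of length $i$ the positive weight $x_\lambda=a_i$, $b_i$ or $p_i$, according as it is plain, down or up. The weight of a pattern is the product of its five label weights, halved if the pattern is pendant. Let $\mu$ be proportional to these weights and let $P$ be their sum. The slot labels available at a word of length $i$ have total weight $s_i=\sum_{j\le i}(a_j+b_j)$, with $s_0=0$. Listing the ear and pendant patterns for each of the $2^i$ words gives
\[
 P=\sum_{i=1}^{k}2^i\Bigl[20a_{i+1}^2s_i^3+\tfrac52p_i\bigl(s_i^4-s_{i-1}^4-4a_is_{i-1}^3\bigr)\Bigr].
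\]
The corresponding sum for an edge is
\[
 Z=\sum_\lambda x_\lambda x_{\bar\lambda}=\sum_{i=1}^{k+1}2^ia_i^2+\sum_{i=1}^k2^{i+1}b_ip_i .
\]

Suppose that the weights form a critical point of $\Lambda=Z-P/10$. Since $Z$ and $P$ are homogeneous of degrees two and five, Euler's identity gives $P=4Z$, and so $Z=5\Lambda/3$. If $y$ is one of the variables $a_i,b_i,p_i$, the expected number of labels of that kind in a pattern is $y\,\partial_yP/P=\frac52\,y\,\partial_yZ/Z$. These $2^i$ labels are equally likely, by symmetry under flipping bits. Hence $\nu(\lambda)=x_\lambda x_{\bar\lambda}/Z$, and $\mu$ is balanced. With $E=\sum_\lambda\nu(\lambda)\log x_\lambda$ we have $H(\mu)=\log P+q-5E$ and $H(\nu)=\log Z-2E$. Therefore
\begin{equation}\label{eq:rate}
              r(\mu)=\log P-\tfrac52\log Z=2-\tfrac32\log(5\Lambda/3).
\end{equation}

\medskip\noindent\emph{Finding a critical point.}
Use the $s_i$ as coordinates in place of the $b_i$, and put $\phi(s)=s-s^4/8$. Collecting terms gives
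\begin{equation}\label{eq:lambda}
 \Lambda=\sum_{i=1}^{k+1}2^ia_i^2(1-s_{i-1}^3)
   +\sum_{i=1}^k2^{i+1}p_i\bigl[\phi(s_i)-\phi(s_{i-1})-a_i\phi'(s_{i-1})\bigr].
\end{equation}
For a sequence $0=s_0\le s_1\le\cdots\le s_k=1$, define
\begin{equation}\label{eq:sum}
 a_i=\frac{\phi(s_i)-\phi(s_{i-1})}{\phi'(s_{i-1})}\quad(1\le i\le k),
 \qquad
 S=\sum_{i=1}^k2^ia_i^2(1-s_{i-1}^3).
\end{equation}
With this choice $\Lambda=S$, whatever the values of the $p_i$ and $a_{k+1}$.

By compactness, some sequence of a given length minimizes $S$. Deleting a repeated entry removes a zero summand and halves the later ones, while repeating the final entry changes nothing. So, after decreasing $k$ if necessary, the same minimum is attained by a strictly increasing minimizer. Since $\phi$ is increasing and strictly concave on $[0,1]$, we then have $0<a_i<s_i-s_{i-1}$, and thus $b_i>0$. Choose the remaining weights to be
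\[
       p_i=\frac{a_i(1-s_{i-1}^3)}{\phi'(s_{i-1})}>0,\qquad a_{k+1}=\sqrt{p_k/6}>0 .
\]
These values make the partial derivatives of~\eqref{eq:lambda} in $a_1,\ldots,a_k$ and $s_k$ vanish. The derivatives in the $p_i$ and $a_{k+1}$ vanish by~\eqref{eq:sum} and $s_k=1$. Finally, vary one of $s_1,\ldots,s_{k-1}$ and let $a_1,\ldots,a_k$ follow~\eqref{eq:sum}. Then $\Lambda=S$ is stationary by minimality, so the chain rule shows that the remaining derivatives vanish too. We have found a positive critical point at which $\Lambda$ is the minimum of $S$.

\medskip\noindent\emph{Bounding the sum.}
It remains to exhibit one sequence with small $S$. Begin with the following ten entries. The $a_i$ are rounded for display. The summands are computed from~\eqref{eq:sum} and then rounded up.
\begin{center}
\begin{tabular}{@{}rrrr@{\qquad\qquad}rrrr@{}}\toprule
$i$ & $s_i$ & $a_i$ & summand & $i$ & $s_i$ & $a_i$ & summand\\\midrule
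1 & .4290 & .424766 & .360853 & 6 & .9485 & .028580 & .011702\\
2 & .6605 & .220654 & .179377 & 7 & .9670 & .018092 & .006146\\
3 & .7930 & .124846 & .088763 & 8 & .9790 & .011814 & .003422\\
4 & .8715 & .074366 & .044361 & 9 & .9865 & .007423 & .001741\\
5 & .9190 & .045508 & .022406 & 10 & .9912 & .004669 & .000892\\\bottomrule
\end{tabular}
\end{center}
These summands total $0.719663$. Continue with $s_{10+j}=1-u(2/3)^j$, where $u=0.0088$, and finish with $s_k=1$. As $a_i\le s_i-s_{i-1}$ and $1-s^3\le3(1-s)$, the summands with $10<i<k$ contribute at most
\[
       \frac{2^{11}u^3}{3}\sum_{j\ge0}\Bigl(\frac{16}{27}\Bigr)^j
       =\frac{9\cdot2^{11}u^3}{11}<0.001142 .
\]
The last summand is $O((16/27)^k)$. For large $k$ we obtain $S<0.72081$. At the critical point, therefore, $5\Lambda/3<1.20135<2^{0.26466}$, and~\eqref{eq:rate} gives $r(\mu)>1.603$.
\end{proof}

\subsection{Making the lift 3-vertex-connected}

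We now prove Theorem~\ref{thm:main}. Take $k$ and $\mu$ from Lemma~\ref{lem:rate} and $C$ from Lemma~\ref{lem:lift}. Choose $\varepsilon>0$ with $\frac52+r(\mu)-2\varepsilon>4.103(1+\varepsilon)$, and increase $g\ge3$ until Lemma~\ref{lem:leaves} applies. Let $B$ be a 3-connected, 5-regular graph of girth at least $g$, so large that $|V(B)|\ge3/\varepsilon$ and that it has three edges $e_1,e_2,e_3$ at pairwise distance at least $g$. For arbitrarily large even $N$, Lemmas~\ref{lem:leaves} and~\ref{lem:lift} give an $N$-lift $G$ of $B$ with
\[
          D(G)\ge\bigl(\tfrac52+r(\mu)-2\varepsilon\bigr)n>4.103(1+\varepsilon)n .
\]

Subdivide $e_1,e_2,e_3$ once each, and do the same to their $3N$ copies in $G$. On the $3N$ new vertices of the lift, place a 3-connected cubic graph $K$ of girth at least $g$. The resulting graph $G'$ is 5-regular and has $n+3N\le(1+\varepsilon)n$ vertices.

A cycle of $G'$ with edges both inside and outside $K$ contains a path of the subdivided lift between two new vertices. This path projects to a nonbacktracking walk that either is closed or joins two of the three subdivision vertices of $B$. Its length is at least $g$ in both cases. Hence $G'$ is simple and has girth at least $g$.

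For connectivity, let $x$ be a vertex of $G$ lying over $v\in V(B)$. Pick an end $u_j\ne v$ of each $e_j$. By Menger's theorem, $B$ has paths from $v$ to $u_1,u_2,u_3$ that share only $v$. The $j$th path can be shortened or extended to end at the subdivision vertex of $e_j$, and the other two avoid $e_j$. Lifting them gives three paths from $x$ to $K$ that share only $x$. After any two vertices are deleted from $G'$, every remaining vertex can thus reach what is left of $K$, which is connected. So $G'$ is 3-connected.

Finally, an algorithm for $G'$ computes the MSF of $G$. Let one half of each subdivided edge carry the original weight, make the other halves lighter than all original weights, and make the edges of $K$ heaviest. Fix the order of these auxiliary weights in advance, so that comparisons involving them are free. The MST of $G'$ then restricts to the MSF of $G$. Hence $D(G')\ge D(G)>4.103\,|V(G')|$.\hfill$\square$

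\begin{corollary}[\cite{bz}]\label{cor:all}
Once $m$ is large enough, there is a connected simple graph $G$ with exactly $m$ edges and $D(G)>1.641m$.
\end{corollary}
\begin{proof}
We use the gluing argument of~\cite{bz}. Let $G_0$ be a graph from Theorem~\ref{thm:main}, with $m_0$ edges. Form $G$ from $t=\lfloor m/m_0\rfloor$ copies of $G_0$ and a path with $m-tm_0$ edges, all sharing one vertex. An adversary keeps these pieces in separate bands. It answers a comparison inside a copy so as to maximize the number of comparisons that this copy still requires in the worst case. That number starts at $D(G_0)$, falls by at most one per comparison in the copy, and must reach zero. Thus $D(G)\ge tD(G_0)$, which exceeds $1.641m$ for large $m$ because $D(G_0)>1.641m_0$.
\end{proof}

\end{document}
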